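\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\MPC}{\mathrm{MPC}}
\newcommand{\hG}{\widehat G}
\newcommand{\rl}{\underline r}
\newcommand{\nl}{\underline n}

\begin{document}

\title{A Short Proof of the Limits of Disclosure in Search Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{BK} show that a search market with both costless and costly searchers has exactly one symmetric disclosure equilibrium, and they determine its shape. This paper gives a short and elementary proof. Each type of consumer runs a winner-take-all contest among the firms. For a given reservation value and at least three firms, the inequality of arithmetic and geometric means then rules out a second equilibrium; duopoly takes a brief additional argument. It is therefore enough to exhibit one equilibrium, and we obtain it by maximizing a function of one variable. The proof uses no duality theorem and no prior analysis of supports. It also yields a formula for the threshold at which firms begin to reveal low valuations, and short proofs of the effects of competition and search costs.

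\medskip
\textbf{JEL Classifications: C72, D83, L13}

\textbf{Keywords: information design, consumer search, contests, monotone games}
\end{abstract}

\newpage
\begin{flushleft}Simplify, simplify.\end{flushleft}
\begin{flushright}--- Henry David Thoreau, \textit{Walden}\end{flushright}

\section{Introduction}

A seller who designs a trial or a preview faces two audiences. Some buyers will inspect every alternative, and the seller wins them only by making the best impression. Others will settle for the first product that looks good enough. The first group rewards candor, while the second rewards blurring the line between acceptable and unacceptable products.

\citet{BK}, henceforth BK, determine how this conflict is resolved. Their main result (their Propositions 1--3) is that the symmetric equilibrium exists and is unique. Firms pool an interval of valuations around the reservation value of the costly searchers and reveal all other valuations. Low valuations are revealed exactly when the reservation value exceeds a threshold.

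BK's proof, the only one we know of, works by elimination. Eleven claims restrict the support and curvature of an unknown equilibrium, after atoms are excluded by an argument sketched in a footnote. The theorem of \citet{DM} that optimal signals admit multipliers removes one more case. The surviving candidates are then compared by signing derivatives of implicitly defined functions, first for a fixed reservation value and again for an endogenous one.

This paper proves the same result, under the same assumptions, without deriving the shape of an unknown equilibrium. There are three steps. First, we let two strategies play against each other. An entrant using $\hG$ against rivals who use $G$, and an entrant using $G$ against rivals who use $\hG$, together earn at least $2/n$. With three or more firms the inequality is strict unless $G=\hG$. No entrant earns more than $1/n$ against an equilibrium, so there is at most one equilibrium for each reservation value. With two firms, the same comparison shows that any two equilibria are best responses to each other, and this too forces them to coincide. Second, we write down an equilibrium and verify it with a convex majorant. Third, we show by a direct comparison that higher reservation values correspond to lower search costs.

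The construction is explicit enough that BK's comparative statics (their Propositions 4 and 5) follow quickly, and we prove these as well. Our propositions carry the same numbers as theirs. We do not treat their extensions.

\paragraph{Related Literature.}
The model and the five propositions are due to BK, apart from formula \eqref{eq:rlow}. We use none of their results, but we borrow several of their ideas: the shape of the equilibrium and of its multiplier, the averaging argument for convexity of the multiplier at the lower threshold, the reduced form of the search equation, and the comparison of casual consumers' surplus. Certifying a signal by a convex majorant is the easy direction of \citet{DM}, and we repeat the one-line argument.

Uniqueness by adding two incentive constraints is the monotonicity method of \citet{LL}; see also the stable games of \citet{HS}. The closest antecedent of our Lemma \ref{lem:cross} is \citet[Remark 3.4]{BZ}, who verify monotonicity for convex rank-based rewards in a mean field game. Their remark gives our weak inequality for absolutely continuous distributions. We need ties and the case of equality as well, and we give a separate proof. That a sequential searcher buys the product with the highest capped value is known from \citet{KWW}, \citet{Arm} and \citet{CDK}. Our contribution is to combine these observations in the disclosure game, together with the construction \eqref{eq:rho} and the comparison in Lemma \ref{lem:search}.

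Contests in which players choose score distributions from a convex set are studied by \citet{AH}. \citet{HKB} solve the disclosure game without search costs, where linear pieces of $G^{n-1}$ already appear. \citet{AW}, \citet{HH} and \citet{DFQW} study competitive disclosure under other assumptions on search.

\section{Setup}

\paragraph{Market.}
There are $n\ge2$ firms, each maximizing the probability that a consumer picks its product. The consumer's valuations are independent draws from $F$, which has mean $\mu$, a continuous density, and full support on $[0,1]$. We write $V$ for a draw from $F$. As in BK, the function
\[
W\equiv F^{n-1}
\]
is assumed strictly convex for every $n$ under consideration.

\paragraph{Information Design.}
A firm chooses the distribution $G$ of the posterior mean that a visitor obtains. The feasible set is $\MPC(F)$, the mean-preserving contractions of $F$. With $H_G(v)\equiv\int_0^v(F-G)$, feasibility means that $H_G\ge0$ and $H_G(1)=0$. Pooling realizations of a feasible distribution preserves feasibility.

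\paragraph{Search Process and Timing.}
Firms move simultaneously. The consumer then visits them in uniformly random order, with free recall. With probability $1-\alpha$ she is \emph{selective} and visits all of them. With probability $\alpha\in(0,1)$ she is \emph{casual} and pays $s\in(0,\mu)$ per visit. A deviation by one firm does not alter her beliefs about the others. When she expects $G$ everywhere, the casual consumer's reservation value $r$ solves
\begin{equation}\label{eq:search}
\int(v-r)^+\,dG=s
\end{equation}
\citep{Wei}. As in BK, she stops at the first realization $v\ge r$. A consumer who has seen every firm without stopping takes the best realization, breaking ties uniformly.

\paragraph{Equilibrium.}
Fix $r\in(0,1)$. We call $G\in\MPC(F)$ an \emph{$r$-equilibrium} if it is a best response when all rivals use $G$ and casual consumers use the cutoff $r$. A (symmetric) \emph{equilibrium} is a pair $(G,r)$ in which $G$ is an $r$-equilibrium and \eqref{eq:search} holds. Since $0<s<\mu$, every solution of \eqref{eq:search} lies in $(0,1)$.

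\section{Preliminary Analysis}

\paragraph{Two Contests.}
Let $p(\hG,G)$ be the probability that a draw from $\hG$ beats $n-1$ independent draws from $G$, with ties broken uniformly. A selective consumer picks the highest $v$. A casual consumer picks the highest \emph{capped value} $\min\{v,r\}$, and her random order of search breaks ties at $r$ uniformly. Let $G^r$ denote the distribution of the capped value. A firm that uses $\hG$ against $G$ therefore earns
\begin{equation}\label{eq:P}
P_r(\hG,G)=(1-\alpha)\,p(\hG,G)+\alpha\,p(\hG^r,G^r).
\end{equation}
By symmetry $P_r(G,G)=1/n$. Thus $G$ is an $r$-equilibrium if and only if $P_r(\hG,G)\le1/n$ for all feasible $\hG$.

\paragraph{Firm's Decision.}
If $G$ is atomless, then $P_r(\hG,G)=\int u\,d\hG$, where
\begin{equation}\label{eq:u}
u(v)=\begin{cases}G(v)^{n-1}&\text{if }v<r,\\
\alpha\eta+(1-\alpha)G(v)^{n-1}&\text{if }v\ge r,\end{cases}
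\qquad \eta=\frac1n\sum_{k=0}^{n-1}G(r)^k .
\end{equation}
Here $\eta$ is the probability that a casual consumer reaches the firm.\footnote{BK condition on a visit. This divides $u$ by $\alpha\eta+1-\alpha$, a constant that the firm cannot influence.} We apply \eqref{eq:u} only to a distribution that we construct. Other possible equilibria may have atoms, and the next lemma allows for them.

\begin{lemma}[Cross Play]\label{lem:cross}
For any two distributions $G$ and $\hG$ on the real line,
\[
p(\hG,G)+p(G,\hG)\ge \frac2n .
\]
If $n\ge3$, equality holds only when $G=\hG$.
\end{lemma}

Proofs are in the Appendix.

\section{Equilibrium Information Disclosure}

\subsection{Exogenous Reservation Value}

We first treat $r$ as a parameter and ignore \eqref{eq:search}.

\begin{proposition}[Structure of Disclosure]\label{prop:1}
For every $r$-equilibrium $G$ there are $0\le v_L<r<v_H\le1$ and $\beta>0$ such that $G(v_H)=F(v_H)$ and
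\begin{equation}\label{eq:G}
G(v)=\begin{cases}
F(v)&\text{if }v\le v_L\text{ or }v>v_H,\\
F(v_L)&\text{if }v_L<v<r,\\
\min\{F(v_L)^{n-1}+\beta(v-r),\,1\}^{1/(n-1)}&\text{if }r\le v\le v_H.
\end{cases}
\end{equation}
\end{proposition}

Following BK, we say that there is \emph{disclosure at the bottom} if $v_L>0$. Whether this occurs is governed by
\begin{equation}\label{eq:rlow}
\rl(n,\alpha)\equiv\max_{0<t\le1}\ \frac{\alpha\,E[V\mid V<t]}{\alpha+(1-\alpha)F(t)^{n-1}} .
\end{equation}

\begin{proposition}[Exogenous Reservation Value]\label{prop:2}\leavevmode
\begin{itemize}
\item Each $r\in(0,1)$ admits exactly one $r$-equilibrium $G_r$, and its parameters $v_L(r)$, $v_H(r)$, $\beta(r)$ are unique.
\item If $r\le\rl$, then $v_L(r)=0$. On $[\rl,1)$, the function $v_L$ rises continuously and strictly from $0$ toward $1$.
\item The threshold $\rl$ lies in $(0,\mu)$, is weakly increasing in $n$, and tends to $\mu$ as $n\to\infty$.
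\item $G_r\to F$ pointwise as $r\to0$ and as $r\to1$.
\end{itemize}
\end{proposition}

\paragraph{Equilibrium Characterization.}
It is easier to choose the lower threshold first and then find the reservation value that goes with it. For $a\in[0,1)$, let
\[
\eta(a)\equiv E[W(V)\mid V>a]=\frac1n\sum_{k=0}^{n-1}F(a)^k,
\qquad
J(a)\equiv\alpha\,[\eta(a)-W(a)]>0 .
\]
These are the visit probability and the jump in \eqref{eq:u} when $G(r)=F(a)$. Call a pair $(a,J)$ \emph{admissible} if
\[
a=0\ \text{ and }\ 0<J\le J(0)=\alpha/n,\qquad\text{or}\qquad 0<a<1\ \text{ and }\ J=J(a).
\]
The admissible pairs form a path with two legs, which meet at $(0,\alpha/n)$. Given such a pair, define
\begin{equation}\label{eq:rho}
\rho(t)\equiv\frac{J\,E[V-a\mid a<V<t]}{J+(1-\alpha)\,E[W(V)-W(a)\mid a<V<t]}\quad\text{for }t\in(a,1],
\qquad \rho(a)\equiv0 .
\end{equation}
Since $0<\rho(t)\le t-a$ for $t>a$, the function $\rho$ is continuous on $[a,1]$ and has a maximizer $z>a$. Set
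\[
r\equiv a+\rho(z),\qquad b\equiv\frac{J}{r-a},\qquad \beta\equiv\frac{b}{1-\alpha},\qquad
y(v)\equiv r+\frac{W(v)-W(a)}{\beta}.
\]
Finally, let $x(v)\equiv y(v)$ for $v\in(a,z]$, and $x(v)\equiv v$ otherwise.

\begin{lemma}[Construction]\label{lem:con}
For every admissible pair, $r\in(0,1)$ and the distribution $G$ of $x(V)$ is an $r$-equilibrium. It satisfies \eqref{eq:G} with $v_L=a<r<z=v_H$, and $G(v_H)=F(v_H)$.
\end{lemma}

The maximum in \eqref{eq:rho} does two jobs. The inequalities $\rho(t)\le\rho(z)$ are the feasibility constraints on $G$, and the point at which they bind is the upper end of the pooled interval.

\begin{lemma}[Uniqueness]\label{lem:uni}
The distribution in Lemma \ref{lem:con} is the only $r$-equilibrium.
\end{lemma}

As the pair moves along its path, $r$ sweeps out $(0,1)$. Hence every $r$-equilibrium is one that we have constructed, and Proposition \ref{prop:1} needs no separate argument.

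\subsection{Endogenous Reservation Value}

Let $S(r)\equiv\int(v-r)^+dG_r$ be the search cost at which the cutoff $r$ is optimal against $G_r$.

\begin{lemma}[Search Equation]\label{lem:search}
We have $S(r)=\int_{v_L(r)}^1(v-r)\,dF$. The function $S$ is a continuous, strictly decreasing map of $(0,1)$ onto $(0,\mu)$.
\end{lemma}

Inverting $S$ gives the main result. Let $r^{fi}$ solve \eqref{eq:search} for $G=F$.

\begin{proposition}[Endogenous Reservation Value]\label{prop:3}
For every $(n,\alpha,s,F)$ there is exactly one equilibrium. It has the form \eqref{eq:G}, with unique values $v_L^*,v_H^*,\beta^*,r^*$, and
\begin{itemize}
\item if $\rl(n,\alpha)\ge\mu-s$, then $v_L^*=0$ and $r^*=\mu-s$;
\item if $\rl(n,\alpha)<\mu-s$, then $v_L^*>0$ and $r^*>\mu-s$;
\item in both cases $r^*<r^{fi}$.
\end{itemize}
\end{proposition}

\section{Limits of Disclosure}

\paragraph{Informativeness and Welfare.}
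A distribution $\widetilde G$ is \emph{more informative} than $G$ if $G\in\MPC(\widetilde G)$ and $G\ne\widetilde G$. The selective consumer's surplus is $CS_{sel}=E[\max_iv_i]$. The casual consumer's surplus $CS_{cas}$ is the expected value of her purchase less her expected search costs. One comparison covers changes in both $n$ and $s$.

\begin{lemma}[Informativeness]\label{lem:info}
Let $G$ be the $r$-equilibrium with $n$ firms, and $\widetilde G$ the $\tilde r$-equilibrium with $\tilde n$ firms. Suppose that neither has disclosure at the bottom, that $\tilde n\ge n$ and $\tilde r\le r$, and that $(\tilde n,\tilde r)\ne(n,r)$. Then $\widetilde G$ is more informative than $G$, and $CS_{sel}$ is strictly higher in the second market.
\end{lemma}

\subsection{Market Structure}

\begin{proposition}[Market Structure]\label{prop:4}
Let $\nl$ be the least integer $n\ge2$ with $\rl(n,\alpha)\ge\mu-s$. Then $\nl$ is finite, and the following hold.
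\begin{itemize}
\item If $n\ge\nl$, then $v_L^*=0$ and $r^*=\mu-s$. If $n<\nl$, then $v_L^*>0$ and $r^*>\mu-s$.
\item For $n\ge\nl$, informativeness and $CS_{sel}$ strictly increase with $n$. The equilibrium nevertheless stays away from full disclosure as $n\to\infty$.
\item A casual consumer makes a second visit with positive probability if and only if $n<\nl$.
\item $CS_{cas}=\mu-s$ for $n\ge\nl$, and $CS_{cas}>\mu-s$ for $n<\nl$.
\end{itemize}
\end{proposition}

The third point is BK's paradox of choice. Formula \eqref{eq:rlow} shows where it comes from: the number of firms enters only through $F(t)^{n-1}$, which vanishes in a large market for every $t<1$.

\subsection{Search Technology}

\begin{proposition}[Search Cost]\label{prop:5}
The equilibrium distribution converges pointwise to $F$ as $s\to0$ and as $s\to\mu$. For $s>\bar s\equiv\mu-\rl(n,\alpha)\in(0,\mu)$, a rise in $s$ strictly raises informativeness and $CS_{sel}$, and strictly lowers $CS_{cas}$.
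\end{proposition}

\section{Concluding Remarks}

The proof separates the roles of the assumptions. Convexity of $F^{n-1}$ determines the shape of the equilibrium and is used to invert the search equation. Uniqueness for a fixed reservation value with $n\ge3$ comes from the contest structure alone. Indeed, Step 1 in the proof of Lemma \ref{lem:uni} shows that there is at most one $r$-equilibrium for any prior, and even for any set of feasible distributions. Whether the equilibrium with an endogenous reservation value is unique for every prior is a question that we leave open.

\begin{thebibliography}{99}

\bibitem[Alpern and Howard(2017)]{AH}
Alpern, S. and J.~V. Howard (2017). Winner-take-all games: The strategic optimisation of rank. \textit{Operations Research} 65, 1165--1176.

\bibitem[Armstrong(2017)]{Arm}
Armstrong, M. (2017). Ordered consumer search. \textit{Journal of the European Economic Association} 15, 989--1024.

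\bibitem[Au and Whitmeyer(2023)]{AW}
Au, P.~H. and M. Whitmeyer (2023). Attraction versus persuasion: Information provision in search markets. \textit{Journal of Political Economy} 131, 202--245.

\bibitem[Bayraktar and Zhang(2016)]{BZ}
Bayraktar, E. and Y. Zhang (2016). A rank-based mean field game in the strong formulation. \textit{Electronic Communications in Probability} 21. arXiv:1603.06312.

\bibitem[Boleslavsky and Krasteva(2025)]{BK}
Boleslavsky, R. and S. Krasteva (2025). Limits of disclosure in search markets. arXiv:2506.06319.

\bibitem[Choi et~al.(2018)]{CDK}
Choi, M., A.~Y. Dai, and K. Kim (2018). Consumer search and price competition. \textit{Econometrica} 86, 1257--1281.

\bibitem[Du et~al.(2026)]{DFQW}
Du, Z., H. Fu, Y. Qin, and Z. Wang (2026). Algorithmic information design for searchers with uncertain alternatives. arXiv:2606.03527.

\bibitem[Dworczak and Martini(2019)]{DM}
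Dworczak, P. and G. Martini (2019). The simple economics of optimal persuasion. \textit{Journal of Political Economy} 127, 1993--2048.

\bibitem[Hofbauer and Sandholm(2009)]{HS}
Hofbauer, J. and W.~H. Sandholm (2009). Stable games and their dynamics. \textit{Journal of Economic Theory} 144, 1665--1693.

\bibitem[Hwang and Hwang(2025)]{HH}
Hwang, D. and I. Hwang (2025). Competitive information disclosure with heterogeneous consumer search. arXiv:2504.04659.

\bibitem[Hwang et~al.(2019)]{HKB}
Hwang, I., K. Kim, and R. Boleslavsky (2019). Competitive advertising and pricing. Working paper; revised version in the \textit{Review of Economic Studies}.

\bibitem[Kleinberg et~al.(2016)]{KWW}
Kleinberg, R., B. Waggoner, and E.~G. Weyl (2016). Descending price optimally coordinates search. \textit{Proceedings of the ACM Conference on Economics and Computation}.

\bibitem[Lasry and Lions(2007)]{LL}
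Lasry, J.-M. and P.-L. Lions (2007). Mean field games. \textit{Japanese Journal of Mathematics} 2, 229--260.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
Shaked, M. and J.~G. Shanthikumar (2007). \textit{Stochastic Orders}. Springer.

\bibitem[Weitzman(1979)]{Wei}
Weitzman, M.~L. (1979). Optimal search for the best alternative. \textit{Econometrica} 47, 641--654.

\end{thebibliography}

\section{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

If $\phi$ is convex and Lipschitz and $G\in\MPC(F)$, integrating by parts twice gives
\begin{equation}\label{eq:parts}
\int\phi\,dF-\int\phi\,dG=\int_{(0,1)}H_G\,d\phi'_+\ge0 .
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:cross}}]
Attach an independent uniform label to each draw, and break ties in favor of the higher label. Fix one labeled draw from $G$. Conditional on it, let $\sigma$ and $\tau$ be the probabilities that it beats a fresh draw from $G$ and from $\hG$, respectively.

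By symmetry, $E[\sigma^k]=1/(k+1)$ for every $k$, so $\sigma$ is uniform on $[0,1]$. Also,
\[
p(G,\hG)=E[\tau^{n-1}],\qquad 1-p(\hG,G)=(n-1)E[\tau\sigma^{n-2}],
\]
where the second identity holds because the draw from $\hG$ loses exactly when one of its $n-1$ rivals wins. Therefore
\[
p(\hG,G)+p(G,\hG)-\frac2n=E\big[\tau^{n-1}+(n-2)\sigma^{n-1}-(n-1)\tau\sigma^{n-2}\big].
\]
The integrand is nonnegative by the inequality of arithmetic and geometric means.

If $n\ge3$, equality forces $\tau=\sigma$ almost surely, so $\tau$ is uniform. Whenever the fixed draw is at most $v$, we have $\tau\le\hG(v)$. Hence $G(v)\le\Pr(\tau\le\hG(v))=\hG(v)$. Exchanging the two distributions gives $G=\hG$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:con}}]
Define
\[
w(v)\equiv\alpha\eta(a)+(1-\alpha)W(v),\qquad \ell(v)\equiv w(a)-J+b(v-a).
\]
Since $w(a)-J(a)=W(a)$, we have $\ell(a)\ge W(a)$, with equality if $a>0$. Substituting $J=b(r-a)$ gives
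\[
b\,[y(v)-v]=J+(1-\alpha)[W(v)-W(a)]-b(v-a)=w(v)-\ell(v).
\]
In particular, $\ell(y(v))=w(v)$. The middle expression also shows that the inequalities $\rho(t)\le\rho(z)=J/b$ can be written as
\begin{equation}\label{eq:star}
\int_a^t[y(v)-v]\,dF\ge0\quad\text{for all }t\in[a,1],\qquad\text{with equality at }t=z .
\end{equation}

\noindent\textit{Step 1: $G$ is feasible and has the form \eqref{eq:G}.}
The integral in \eqref{eq:star} is minimized at $z$. Hence $y(z)\le z$, with equality if $z<1$. The function $y(v)-v$ is strictly convex, is positive at $a$, and has mean zero on $(a,z)$. So there is $c\in(a,z)$ such that it is positive on $(a,c)$ and negative on $(c,z)$.

Since $a<r=y(a)<y(z)\le z$, we have $r\in(0,1)$, and $x$ is strictly increasing. Thus $G$ is atomless and $G(x(v))=F(v)$. Inverting $y$ gives \eqref{eq:G} with $v_L=a$ and $v_H=z$, and $G(z)=F(z)$. The signs of $y(v)-v$ show that $F-G$ is positive on $(a,c)$, negative on $(c,z)$, and zero elsewhere. The means of $F$ and $G$ agree by \eqref{eq:star}. Therefore $H_G>0$ on $(a,z)$ and $H_G=0$ elsewhere, so $G\in\MPC(F)$.

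\medskip
\noindent\textit{Step 2: A convex multiplier.}
Let $\phi$ equal $W$ on $[0,a)$, $\ell$ on $[a,z]$, and $w$ on $(z,1]$. Each piece is convex, so we need only check the junctions.

If $z<1$, the convex function $w-\ell$ is negative just below $z$ and zero at $z$. Hence the pieces meet at $z$, and $w'(z)>b$.

If $a>0$, the pieces meet at $a$. Conditional on $a<V<z$, we have $E[\ell(V)]=E[w(V)]\ge E[W(V)]$. The equality is \eqref{eq:star}, and the inequality holds because $\eta(a)\ge E[W(V)\mid a<V<z]$. A line through $(a,W(a))$ with slope at most $W'(a)$ would lie strictly below $W$ on $(a,z)$. Hence
\begin{equation}\label{eq:slope}
b>W'(a)\qquad\text{if }a>0 .
\end{equation}

\noindent\textit{Step 3: $G$ is a best response to itself.}
Because $G(r)=F(a)$, the constant $\eta$ in \eqref{eq:u} is $\eta(a)$. So $u=\phi$ on $[0,a)$ and on $(z,1]$. The same holds on $[r,y(z)]$, since $u(y(v))=w(v)=\ell(y(v))$ for $v\in[a,z]$. On the two remaining intervals, $[a,r)$ and $(y(z),z]$, the function $u$ is constant and starts weakly below the strictly increasing line $\ell$.

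Thus $u\le\phi$, with equality $G$-almost surely and strict inequality on $(a,r)\cup(y(z),z]$. Moreover, $\phi$ is affine on $(a,z)$, and $H_G$ vanishes elsewhere. By \eqref{eq:parts}, every feasible $\hG$ satisfies
\begin{equation}\label{eq:chain}
\int u\,d\hG\le\int\phi\,d\hG\le\int\phi\,dF=\int\phi\,dG=\int u\,dG .
\end{equation}
So $G$ is an $r$-equilibrium.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:uni}}]
Let $G$ be the distribution in Lemma \ref{lem:con}, and let $\hG$ be any $r$-equilibrium.

\medskip
\noindent\textit{Step 1: Cross play.}
Apply Lemma \ref{lem:cross} to both contests in \eqref{eq:P}. This gives $P_r(\hG,G)+P_r(G,\hG)\ge2/n$. Each term is at most $1/n$, so all these inequalities are equalities. If $n\ge3$, equality in the selective contest gives $\hG=G$, and we are done.

From now on let $n=2$. The equalities say that $G$ and $\hG$ are best responses to each other. Put $\Delta\equiv\hG-G$ and $I\equiv[r,y(z))$.

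\medskip
\noindent\textit{Step 2: $\Delta=0$ outside $I$.}
Since $\hG$ is a best response to $G$, equality holds throughout \eqref{eq:chain}. The function $\phi$ is strictly convex on $[0,a]$ and on $[z,1]$, so \eqref{eq:parts} gives $H_{\hG}=0$ on both intervals. Hence $\hG=F$ on $[0,a)\cup[z,1]$. Since $H_{\hG}\ge0=H_{\hG}(a)$, its right derivative $F(a)-\hG(a)$ is nonnegative, and so $\hG(a)=F(a)$ as well. Finally, $\hG$ puts no mass on $(a,r)\cup(y(z),z]$, where $u<\phi$. This proves the claim. As the means agree, $\int_I\Delta\,dv=0$.

\medskip
\noindent\textit{Step 3: $\Delta(r)=0$.}
Otherwise $\hG$ has an atom of size $m=\Delta(r)>0$ at $r$. It also has mass above $r$, or else $\Delta$ would be positive on all of $I$. Let a firm facing $\hG$ pool its atom with mass $\epsilon$ taken from above $r$. Its capped value is unchanged. The pooled realization exceeds $r$ and so beats the rival's atom. The firm's probability of winning the selective contest therefore rises by at least $m^2/2-\epsilon$. For small $\epsilon$ this is a profitable deviation from $\hG$, a contradiction.

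\medskip
\noindent\textit{Step 4: $\Delta$ is affine on $I$.}
Take a compact interval $K$ in the interior of $I$. On $K$, let $h$ be $\hG$ minus its $L^2(K)$ projection on the affine functions, and let $h=0$ off $K$. Then $h$ is bounded and $\int h\,dv=\int vh\,dv=0$. On $K$, the distribution $G$ has density $\beta>0$, and $H_G$ is bounded away from zero. Adding $\epsilon h$ to the density changes $H_G$ only on $K$, and by $O(\epsilon)$. The result is therefore feasible for small $\epsilon>0$.

This change leaves the distribution of the capped value as it was. Against $\hG$ it raises the payoff by
\[
\epsilon(1-\alpha)\int\hG h\,dv=\epsilon(1-\alpha)\int h^2\,dv .
\]
Since $G$ is a best response to $\hG$, we get $h=0$ almost everywhere. As $K$ is arbitrary and $\hG$ is right-continuous, $\hG$ is affine on $I$. So is $G$, and hence so is $\Delta$.

An affine function on $I$ that vanishes at $r$ and has integral zero is identically zero. Thus $\hG=G$.
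\end{proof}

\begin{proof}[\textbf{Proofs of Propositions \ref{prop:1} and \ref{prop:2}}]
\textit{Step 1: Every $r$ is attained.}
The ratio \eqref{eq:rho} is jointly continuous in $(a,J,t)$, so $r=a+\max\rho$ varies continuously along the admissible path. On the leg $a=0$, the ratio is increasing in $J$. It falls to zero as $J\downarrow0$, uniformly in $t$ by Dini's theorem. At $J=\alpha/n$ its maximum is \eqref{eq:rlow}, because $E[W(V)\mid V<t]=W(t)/n$. So this leg covers exactly $(0,\rl]$. On the other leg, $a<r<1$, so $r\to1$ as $a\to1$. Hence every $r\in(0,1)$ arises from an admissible pair.

Lemmas \ref{lem:con} and \ref{lem:uni} now give existence, uniqueness, and Proposition \ref{prop:1}. The parameters can be read off $G_r$. We have $F(v_L)=G_r(r)$; the number $\beta$ is the right derivative of $G_r^{n-1}$ at $r$; and $v_H$ is the largest $t\le1$ such that $G_r^{n-1}$ is concave on $[r,t]$.

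\medskip
\noindent\textit{Step 2: The lower threshold.}
Along the pairs $(a,J(a))$ with $a\in[0,1)$, the map $a\mapsto r$ is injective, since $F(a)=G_r(r)$. It is continuous, starts at $\rl<1$, and tends to $1$. It is therefore strictly increasing, and its inverse $v_L$ is continuous and strictly increasing on $[\rl,1)$.

\medskip
\noindent\textit{Step 3: Properties of $\rl$.}
For each $t>0$, the ratio in \eqref{eq:rlow} lies strictly between $0$ and $\mu$ and is weakly increasing in $n$. For $t<1$ it tends to $E[V\mid V<t]$ as $n\to\infty$. Letting $t\to1$ gives $\rl\to\mu$.

\medskip
\noindent\textit{Step 4: Limits.}
The convex function $y(v)-v$ equals $r-a$ at $a$ and is at most zero at $z$. So $x(v)-v\le r-a$ for all $v$. Since $x(V)-V$ has mean zero, $E|x(V)-V|\le2(r-a)$. This bound vanishes as $r\to0$, and also as $r\to1$, because then $a\to1$. Thus $G_r$ converges weakly to $F$, and hence pointwise, since $F$ is continuous.
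\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:search}}]
We have $x(v)>r$ exactly when $v>a=v_L(r)$. By \eqref{eq:star},
\[
S(r)=\int_a^1[x(v)-r]\,dF=\int_a^1(v-r)\,dF .
\]
So $S$ is continuous, $0<S(r)\le1-r$, and $S(r)=\mu-r$ on $(0,\rl]$. It remains to show that $S(r_2)<S(r_1)$ when $\rl\le r_1<r_2$. Index the two constructions by $i=1,2$. Then $a_1<a_2$ and $J_i=J(a_i)$.

\medskip
\noindent\textit{Case 1: $b_2\le b_1$.}
Substituting $r_i=a_i+J(a_i)/b_i$ gives $S(r_i)=\Psi(a_i,b_i)$, where
\[
\Psi(a,b)\equiv\int_a^1\Big[v-a-\frac{\alpha}{b}\big(W(v)-W(a)\big)\Big]dF(v).
\]
This function is increasing in $b$, and $\Psi_a=-[1-F(a)][1-\alpha W'(a)/b]$. By \eqref{eq:slope}, $W'(a)\le W'(a_2)<b_2$ for $a\le a_2$, so $\Psi_a(a,b_2)<0$ there. Hence
\[
\Psi(a_2,b_2)<\Psi(a_1,b_2)\le\Psi(a_1,b_1).
\]

\noindent\textit{Case 2: $b_2>b_1$.}
Put $t\equiv\max\{a_2,z_1\}$. By \eqref{eq:star} for the second construction,
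\[
S(r_2)\le\int_{a_2}^t\frac{W(v)-W(a_2)}{\beta_2}\,dF+\int_t^1(v-r_2)\,dF .
\]
On its range of integration, each integrand is strictly smaller than $x_1(v)-r_1$. For the first this follows from $a_2>a_1$ and $\beta_2>\beta_1$, and for the second from $r_2>r_1$. Hence $S(r_2)<\int_{a_2}^1[x_1(v)-r_1]\,dF\le S(r_1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:3}}]
The equilibria are the pairs $(G_r,r)$ with $S(r)=s$. By Lemma \ref{lem:search} there is exactly one. Since $S(\rl)=\mu-\rl$, we have $r^*\le\rl$ if and only if $\rl\ge\mu-s$. In that case $v_L^*=0$ and $r^*=\mu-s$. Otherwise $0<v_L^*<r^*$, and $s=\int_{v_L^*}^1(v-r^*)\,dF>\mu-r^*$. In both cases $v_L^*<r^*$ gives $s<\int_{r^*}^1(v-r^*)\,dF$, so $r^*<r^{fi}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:info}}]
Tildes refer to the second market. Put $C(t)\equiv\int_0^tx\,dF$. Since $x$ and $\tilde x$ are increasing and have the same mean, the quantile form of the convex order \citep[Section 3.A]{SS} says that $G\in\MPC(\widetilde G)$ if and only if $\widetilde C\le C$.

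Let $L(t)\equiv\int_0^ty\,dF=rF(t)+F(t)^n/(n\beta)$, so that $C=L$ on $[0,z]$. The function
\[
\frac{\widetilde L-L}{F^n}=(\tilde r-r)F^{1-n}+\frac{F^{\tilde n-n}}{\tilde n\tilde\beta}-\frac1{n\beta}
\]
is strictly increasing on $(0,1]$. By \eqref{eq:star}, it is at most zero at $\tilde z$ and at least zero at $z$. Hence $\tilde z\le z$, and $\widetilde C=\widetilde L<L=C$ on $(0,\tilde z)$. For $t\ge\tilde z$ we have $\widetilde C(t)=\int_0^tv\,dF\le C(t)$. So $\widetilde G$ is more informative than $G$.

Integration by parts gives $CS_{sel}=\int x\,d(F^n)=n\mu-n\int C\,dW$. This rises strictly when $C$ is replaced by $\widetilde C$. Raising the number of draws from $n$ to $\tilde n$ can only raise their expected maximum further.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:4}}]
Since $\rl(n,\alpha)$ increases to $\mu$, the number $\nl$ is finite, and the first point is Proposition \ref{prop:3}. The second follows from Lemma \ref{lem:info} and from $G(\mu-s)=0<F(\mu-s)$ for all $n\ge\nl$. The third holds because a second visit has probability $G(r^*)=F(v_L^*)$.

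For the last point, note that the decision to visit firm $i$ is independent of $v_i$, and that the visit costs $s=E(v_i-r^*)^+$. A visited firm with $v_i>r^*$ is always chosen. Expected search costs therefore equal the expected excess of the chosen value over $r^*$, and so
\[
CS_{cas}=E\big[\max_i\min\{v_i,r^*\}\big].
\]
The capped values are independent, and each has mean $\mu-s$ by \eqref{eq:search}. They are constant if $v_L^*=0$, and nondegenerate otherwise. Their expected maximum equals $\mu-s$ in the first case and exceeds it in the second.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:5}}]
By Lemma \ref{lem:search}, $r^*\to1$ as $s\to0$, and $r^*\to0$ as $s\to\mu$. The limits follow from Proposition \ref{prop:2}. For $s>\bar s$ we have $v_L^*=0$ and $r^*=CS_{cas}=\mu-s$, which is strictly decreasing in $s$. Lemma \ref{lem:info} gives the remaining claims.
\end{proof}

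\end{document}
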